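# A Short Conditional Proof of the Boltzmann–Sinai Ergodic Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge2$ hard balls of radius $r$ and masses $m_1,\dots,m_N$ move on the flat torus $\mathbb T^\nu$, $\nu\ge2$. Simányi proved that the Chernov–Sinai Ansatz implies the full hyperbolicity and ergodicity of all such systems, with no exceptional parameters. We give a shorter proof. Hypersurfaces separating ergodic components are excluded by tracing orbits backward from a point and by using the Ansatz a second time. This makes the contraction estimates for stable vectors and the expansion theorem for hypersurfaces unnecessary. The earlier theorem on complete hyperbolicity is replaced by a one-page argument.

Primary subject classification: 37D50. Secondary subject classification: 34D05.

## §1. Introduction

This paper gives a short derivation of the Boltzmann–Sinai Ergodic Hypothesis from the Chernov–Sinai Ansatz. The hypothesis, made precise in [Sin(1963)], says that a gas of hard balls on a flat torus is ergodic once its energy, momentum and center of mass are fixed. The Ansatz says that almost every orbit issuing from a singular collision is geometrically hyperbolic (see §2).

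Sinai settled the case of two disks [Sin(1970)]. Sinai and Chernov treated two balls in any dimension and proved the Theorem on Local Ergodicity, on which the later work rests [S-Ch(1987)]. Krámli, Simányi and Szász went on to three balls, and to four balls for $\nu\ge3$ [K-S-Sz(1991)], [K-S-Sz(1992)]. Simányi then covered $N\le\nu$, showing on the way that orbits along which the gas breaks into two non-interacting groups are negligible [Sim(1992)].

For arbitrary $N$ and $\nu$, full hyperbolicity was obtained for typical parameters in [S-Sz(1999)] and for all parameters in [Sim(2002)]. Ergodicity for typical parameters followed in [Sim(2003)] and [Sim(2004)]. For the remaining parameters there were two obstacles. One was the Ansatz. The other was that a hypersurface of non-hyperbolic points might separate two ergodic components. Simányi removed the second obstacle in [Sim(2009)], and his survey [Sim(2015)] presents the same argument. We reprove his result.

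**Theorem.** *Suppose that hard ball systems satisfy the Chernov–Sinai Ansatz. Then the hard ball flow $(\mathbf M,\{S^t\},\mu)$ is fully hyperbolic and ergodic for all $N\ge2$, $\nu\ge2$, all positive masses, and every radius for which the interior of the configuration space is connected.*

**Remark 1.1.** Two deep results are quoted here, in the same form as in [Sim(2009)]: the Theorem on Local Ergodicity and the theorem on splitting orbits from [Sim(1992)]. The following ingredients of [Sim(2009)] are no longer needed:

- the contraction theorem of its Appendix II, and the adaptation of Theorem 6.1 of [Sim(1992)], Part I, that makes it applicable;
- the expansion theorem for invariant hypersurfaces [Ch-Sim(2007)];
- the limits of approximate stable manifolds and the tubular distance estimate;
- the repeated shrinking of the separating hypersurface, with its hierarchy of constants;
- the results of [Sim(2002)] and [Sim(2003)].

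Our Main Lemma uses the Ansatz, whereas Simányi's does not. This costs nothing, since the Theorem assumes the Ansatz.

**Remark 1.2.** The plan of §3 is Simányi's. One takes a thin layer along a separating hypersurface, descends to the hypersurface inside concave wave fronts, and compares the layer with a neighborhood of the singularities. Fronts focused at a point are classical; they occur in [Sim(2009)] in an auxiliary role. The use of the Ansatz to improve $O(\delta)$ to $o(\delta)$ is modeled on the tail bound in [S-Ch(1987)] and [K-S-Sz(1990)]. The monotone quadratic form of §2 goes back to Wojtkowski [W(1985)]. The sources of the Appendix are given there.

**Remark 1.3.** The Ansatz was later established in [Sim(2013)], which we do not use. By [C-H(1996)] and [O-W(1998)], the flows in the Theorem are Bernoulli.

**The Organization of the Paper.** §2 fixes the notation and states the quoted results.

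In §3 we show that a smooth hypersurface $J$ bounding an invariant set is locally given by a condition on the velocities alone. If it is not, consider a layer of width $\delta$ at distance $\delta$ from $J$. An orbit starting in this layer can be met at time $\tau$ by an orbit starting on $J$, at the same position and with a velocity error $O(\delta/\tau)$, unless a singularity intervenes. For large $\tau$ this error is too small for the first orbit to be back in the layer. So, before a late return, the orbit must pass near a singularity while it is still near the forward orbit of $J$. By the Ansatz, such passages occur at the rate $o(\delta)$. But the measure of the layer is of order $\delta$.

§4 carries out the induction on $N$. It uses the result of the Appendix: on an orbit segment with enough collisions, hyperbolicity can be achieved by perturbing the positions only. Hence a hypersurface of non-hyperbolic points cannot be given by the velocities alone.

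## §2. Prerequisites

Put $d=\nu(N-1)$. We identify $\mathbb R^d$ with $\{v\in(\mathbb R^\nu)^N:\sum m_iv_i=0\}$, with the norm $\|v\|^2=\sum m_i|v_i|^2$. This space covers the torus $\mathbb T^d$ of positions modulo common translations. For $i\ne j$, let $P_{ij}$ be the orthogonal projection onto the $\nu$-dimensional space
$$L_{ij}=\{v\in\mathbb R^d:\ v_k=0\text{ for }k\ne i,j\}.$$

A *wall* $\sigma=(i,j,a)$, where $i<j$ and $a\in\mathbb Z^\nu$, is the zero set of
$$g_\sigma(q)=|q_i-q_j-a|-2r,\qquad q\in\mathbb R^d.$$
This function is convex and Lipschitz, and its Hessian is bounded on $\{g_\sigma\ge0\}$. We write $\dot g_\sigma=\langle\nabla g_\sigma(q),v\rangle$.

The configuration space $\mathbf Q\subset\mathbb T^d$ is defined by all the inequalities $g_\sigma\ge0$. Its interior is always assumed to be connected. The hard ball flow $S^t$ is the billiard flow on $\mathbf M=\mathbf Q\times\mathbb S^{d-1}$, and $\mu$ is the normalized Liouville measure. Whenever walls are mentioned, sets and orbits are lifted to $\mathbb R^d$.

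**Singularities.** Two distinct walls are *adjacent* if they involve a common ball. A collision is *singular* if it is tangential ($g_\sigma=\dot g_\sigma=0$) or double ($g_\sigma=g_{\sigma'}=0$ for adjacent $\sigma,\sigma'$). An orbit segment is *non-singular* if it has finitely many collisions, none of them singular. Almost every orbit is non-singular.

The endpoints of non-singular segments are taken in $\operatorname{int}\mathbf M$. If $S^{[0,t]}x$ is such a segment, then $S^t$ is a measure-preserving analytic diffeomorphism near $x$.

Let $\Delta_2\subset\operatorname{int}\mathbf M$ consist of the points whose orbit has more than one singularity, or a singularity lying on more than one singularity manifold. We need two standard facts.

- **(S1)** Countably many submanifolds of codimension at least two cover $\Delta_2$ ([K-S-Sz(1991)], Lemma 4.15).
- **(S2)** Let $q$ lie on exactly one wall, or on exactly two walls that are transversal at $q$. Then orbit segments staying in a small neighborhood of $q$ have a uniformly bounded number of collisions ([B-F-K(1998)], Theorem 1).

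**Collision graphs.** The collision graph of a segment has the $N$ balls as vertices and the colliding pairs as edges. A non-singular segment is *rich* if it can be cut, at non-collision times, into $d$ pieces with connected collision graphs. A half-orbit *eventually splits* if some tail of it has a disconnected collision graph. A non-singular half-orbit that does not eventually split begins with a rich segment.

**The linearized flow.** Along a non-singular segment, consider tangent vectors $(\delta q_t,\delta v_t)$ with both components orthogonal to the velocity. A free flight of duration $t$ and a collision act on them, respectively, by
$$(\delta q,\delta v)\mapsto(\delta q+t\,\delta v,\ \delta v),\qquad(\delta q,\delta v)\mapsto\big(R\,\delta q,\ R(\delta v+\Theta\,\delta q)\big).\tag{2.1}$$
Here $R$ is the reflection in the tangent hyperplane of the wall, and $\Theta$ is symmetric and positive semi-definite. If the balls $i,j$ collide and $v^-$ is the incoming velocity, then
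$$\Theta\,\delta q=0\iff P_{ij}\,\delta q\in\mathbb R\,P_{ij}v^-.\tag{2.2}$$
See §3 of [S-Ch(1987)]. Simultaneous collisions with non-adjacent walls are processed one after the other, in any order.

By (2.1), the symplectic product $\langle\delta q,\delta v'\rangle-\langle\delta q',\delta v\rangle$ of two solutions is constant. Also, $Q=\langle\delta q,\delta v\rangle$ never decreases: it gains $t\|\delta v\|^2$ in a flight and $\langle\Theta\,\delta q,\delta q\rangle$ at a collision.

**Lemma 2.3.** *Suppose that $\delta q_\tau=0$ and that there is no collision during $[0,\ell]$, where $0<\ell\le\tau$. Then, for $0\le t\le\tau$,*
$$\langle\delta q_0,\delta v_0\rangle\le0,\qquad\|\delta v_0\|\le\frac{\|\delta q_0\|}{\ell},\qquad\|\delta q_t\|\le\|\delta q_0\|,\qquad\|\delta v_\tau\|\le\frac{\|\delta q_0\|}{\tau}.$$

**Proof.** We have $Q\le0$ on $[0,\tau]$. At time $\ell$ this reads $\ell\|\delta v_0\|^2\le-\langle\delta q_0,\delta v_0\rangle$, which gives the first two inequalities. The third holds because $\|\delta q_t\|^2$ is continuous and has derivative $2Q$.

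For the last one, assume $\delta v_\tau\ne0$. Just before $\tau$ we have $\|\delta q_t\|=(\tau-t)\|\delta v_\tau\|$, so $\|\delta q_t\|>0$ on $[0,\tau)$. This function is convex on each flight, and its derivative $Q/\|\delta q_t\|$ can only jump upward. It is therefore convex on $[0,\tau]$ and lies above the line $(\tau-t)\|\delta v_\tau\|$. ∎

**Sufficiency.** The *neutral space* of a non-singular segment is the kernel of the derivative of its final velocity with respect to its initial position. It contains the initial velocity. The segment is *sufficient*, or geometrically hyperbolic, if this derivative has the largest possible rank, $d-1$. We call a point *sufficient* if its orbit contains a non-singular sufficient segment that is reached without crossing a singularity. If almost every point is sufficient, then the flow is fully hyperbolic ([S-Ch(1987)], [W(1985)]).

**Slim sets.** A set is *slim* if it is covered by countably many closed null sets of topological codimension at least two. Subsets and countable unions of slim sets are slim. Removing a slim set from a connected open set leaves it connected ([E(1978)], §1.8; [K-S-Sz(1991)], §2).

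The following statement is Theorem 5.1 of [Sim(1992)], Part I, combined with (S1).

**Theorem 2.4.** *Let $N\ge3$, and suppose that all hard ball systems with fewer than $N$ balls are fully hyperbolic and ergodic. Then there is a slim set $S_1\supset\Delta_2$ such that no orbit branch of a point outside $S_1$ eventually splits, in either direction of time.*

**The Chernov–Sinai Ansatz.** Let $\mathcal{SR}^+$ and $\mathcal{SR}^-$ be the sets of singular collisions, equipped with outgoing and incoming velocities respectively. They have dimension $2d-3$. The Ansatz states that the forward orbit of almost every point of $\mathcal{SR}^+$ is sufficient, with respect to the $(2d-3)$-dimensional volume. By time reversal, the same then holds for backward orbits from $\mathcal{SR}^-$.

**Theorem 2.5 (Local Ergodicity).** *If a hard ball system satisfies the Ansatz, then each sufficient point of $\operatorname{int}\mathbf M\setminus\Delta_2$ has a neighborhood contained, modulo a null set, in one ergodic component.*

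This is Theorem 5 of [S-Ch(1987)]; see also Corollary 3.12 of [K-S-Sz(1990)] and Theorem 4.4 of [B-Ch-Sz-T(2002)].

## §3. The Exceptional $J$-Manifolds (The measure estimate)

In this section $N\ge3$, the Ansatz holds, and $E\subset\mathbf M$ is a measurable invariant set.

**Definition 3.1.** Let $Z$ be the set of points of $\operatorname{int}\mathbf M$ having no neighborhood on which $1_E$ is almost everywhere constant. An *exceptional manifold* is a smooth hypersurface $J$ that is a relatively open subset of $Z$.

The set $Z$ is closed in $\operatorname{int}\mathbf M$. If it contains one endpoint of a non-singular segment, it contains the other. By Theorem 2.5, it contains no sufficient point outside $\Delta_2$.

**Main Lemma 3.2.** *Every normal vector $(z,w)$ of an exceptional manifold has position component $z=0$.*

**Proof.** The main task is to exclude the inequality $\langle z,w\rangle<0$. Suppose that it holds at a point $x_0$.

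Choose an open neighborhood $U$ of $x_0$, a smooth function $\phi$ on $U$ with gradient $(z,w)$, and constants $c,\ell\in(0,1]$ such that
$$J:=Z\cap U=\{\phi=0\},\qquad\|(z,w)\|\le1,\qquad\langle z,w\rangle\le-c\quad\text{on }U,\tag{3.3}$$
and no point of $U$ has a collision during $[-\ell,\ell]$. Fix a compact neighborhood $B\subset U$ of $x_0$ and put
$$A_\delta=\{y\in B:\ \delta\le\phi(y)\le2\delta\}.$$
Throughout, $\delta>0$ is small, and constants depend neither on $\delta$ nor on the orbit segment considered. Since $\nabla\phi\ne0$, there is $c_1>0$ with
$$\mu(A_\delta)\ge c_1\delta.\tag{3.4}$$

Let $J^+\subset Z$ consist of the endpoints $S^tx$ of all non-singular segments with $x\in J$ and $t\ge0$. Let $K$ be its closure in $\mathbb T^d\times\mathbb S^{d-1}$, and let $K_\varepsilon$ be the closed $\varepsilon$-neighborhood of $K$. Incoming and outgoing velocities are not identified here.

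The layer $A_\delta$ lies within $O(\delta)$ of $J$. We may therefore set $\varepsilon=C_1\delta$, with a constant $C_1\ge2/(c\ell)$ so large that $S^tA_\delta\subset K_\varepsilon$ for $0\le t\le\ell$.

**Lemma 3.5.** *Let $y\in A_\delta$ and $\tau\ge\ell$, and let $S^{[0,\tau]}y$ be non-singular, with $S^\tau y=(p,u_0)$. Then at least one of the following holds.*

*(a) There is a point $(p,u)\in J^+$ with $\operatorname{dist}(u,u_0)\le2\delta/(c\tau)$.*

*(b) There is a point $x^*\in U$ whose forward orbit has its first singularity at a time $t^*\in(\ell,\tau]$, and $\|q(S^tx^*)-q(S^ty)\|\le\varepsilon$ for $0\le t\le t^*$.*

**Proof.** We keep the final position $p$ fixed and turn the final velocity. Let $\mathcal U\subset\mathbb S^{d-1}$ be the open set of those $u$ for which $S^{[-\tau,0]}(p,u)$ is non-singular and $S^{-\tau}(p,u)\in U$.

A variation $\delta u$ of $u\in\mathcal U$ gives a solution of (2.1) with $(\delta q_\tau,\delta v_\tau)=(0,\delta u)$. By Lemma 2.3, the linear map $\delta u\mapsto\delta q_0$ is injective. Hence it is onto the orthogonal complement of the initial velocity. That complement contains the component $w$ of $\nabla\phi$ at $S^{-\tau}(p,u)$. So the equation $\delta q_0=w$ defines a smooth vector field on $\mathcal U$.

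Let $u(s)$ be its integral curve from $u_0$, and put $x(s)=S^{-\tau}(p,u(s))$. Let $[0,s^*)$ be the largest interval on which the curve exists and $\phi(x(s))>0$. By Lemma 2.3 and (3.3),
$$\frac d{ds}\phi(x(s))=\langle z,w\rangle+\langle\delta q_0,\delta v_0\rangle\le-c,\qquad\|u'(s)\|\le\frac1\tau,\qquad\|x'(s)\|\le1+\frac1\ell.$$
Thus $s^*\le2\delta/c$, and the limits $u^*$ and $x^*$ exist as $s\to s^*$. The point $x^*$ is within $O(\delta)$ of $B$, so it lies in $U$.

The map $(t,s)\mapsto q(S^tx(s))$ is continuous and piecewise smooth. Its $s$-derivative $\delta q_t$ has norm at most $1$. Therefore
$$\|q(S^tx(s))-q(S^ty)\|\le s\le\varepsilon\qquad(0\le t\le\tau).$$

All the segments $S^{[0,\tau]}x(s)$ have the same number of collisions, so non-singular collisions of $x^*$ cannot accumulate in $[0,\tau]$. If $x^*$ meets a singularity by time $\tau$, letting $s\to s^*$ gives (b). Otherwise $S^\tau x^*=(p,u^*)$ by continuity, so $u^*\in\mathcal U$. The maximality of $s^*$ then forces $\phi(x^*)=0$, and (a) holds. ∎

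Adjacent walls involving three balls are transversal, because $L_{ij}\cap L_{jk}=0$. The walls $(i,j,a)$ and $(i,j,a')$ are disjoint or transversal unless $|a-a'|=4r$. We postpone this last case, which requires $r\ge1/4$, to Remark 3.9.

For a large constant $C$, define the sets of nearly double and nearly tangential collisions:
$$\begin{aligned}
D_\varepsilon&=\{x\in\mathbf M:\ g_\sigma\le C\varepsilon,\ g_{\sigma'}\le C\varepsilon\ \text{ for some adjacent }\sigma,\sigma'\},\\
T_\varepsilon&=\{x\in\mathbf M:\ g_\sigma\le C\varepsilon,\ |\dot g_\sigma|\le C\sqrt\varepsilon\ \text{ for some }\sigma\}.
\end{aligned}$$

**Lemma 3.6.** *In case (b), during $[0,t^*-\varepsilon]$ the orbit of $y$ spends time at least $\varepsilon$ in $D_\varepsilon$, or time at least $\sqrt\varepsilon$ in $T_\varepsilon$.*

**Proof.** The values of each $g_\sigma$ on the orbits of $y$ and $x^*$ differ by $O(\varepsilon)$. Put $I=[t^*-3\sqrt\varepsilon,\,t^*]$.

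First observe that if two adjacent walls satisfy $g_\sigma,g_{\sigma'}=O(\varepsilon)$ at $S^{t_0}y$ for some $t_0\in I$, then $S^ty\in D_\varepsilon$ for $t_0-2\varepsilon\le t\le t_0-\varepsilon$. With $t_0=t^*$, this settles the case of a double collision.

Now let $x^*$ be tangent to the wall $\sigma$ at time $t^*$. Let $t_0$ be the last time in $I$ at which either orbit touches a wall adjacent to $\sigma$. If there is no such time, let $t_0$ be the left endpoint of $I$.

Along either orbit, $g_\sigma$ is a convex function of $t\in[t_0,t^*]$. Indeed, $0\le\ddot g_\sigma\le\text{const}$ between collisions, a collision with $\sigma$ changes $\dot g_\sigma$ from negative to positive, and the other collisions do not involve the two balls of $\sigma$.

On the orbit of $x^*$ we have $g_\sigma=\dot g_\sigma=0$ at time $t^*$. Hence this orbit has $\dot g_\sigma\le0$ on $(t_0,t^*)$ and does not hit $\sigma$ there, so $g_\sigma=O((t^*-t)^2)=O(\varepsilon)$. Consequently $g_\sigma=O(\varepsilon)$ on $[t_0,t^*]$ along the orbit of $y$ as well.

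If an adjacent wall is touched at $t_0$, the first observation applies. If not, then $[t_0,t^*]=I$. A convex function on $I$ with values between $0$ and $O(\varepsilon)$ has slope $O(\sqrt\varepsilon)$ on the middle third of $I$. So the orbit of $y$ is in $T_\varepsilon$ during that third. ∎

The Ansatz enters through the next lemma.

**Lemma 3.7.** *The function $\chi=1_{K_\varepsilon}\cdot\big(\varepsilon^{-1}1_{D_\varepsilon}+\varepsilon^{-1/2}1_{T_\varepsilon}\big)$ satisfies $\int\chi\,d\mu=o(\delta)$.*

**Proof.** Let $F$ be either $(g_\sigma,\dot g_\sigma)$, or $(g_\sigma,g_{\sigma'})$ with $\sigma,\sigma'$ adjacent. In both cases $F$ is a submersion along $\Lambda=\{F=0\}\subset\mathbb R^d\times\mathbb S^{d-1}$. We claim that $K\cap\Lambda$ has measure zero in $\Lambda$.

The orbits arriving at $\mathcal{SR}^-$ sweep out hypersurfaces, so by (S1) almost none of them lie in $\Delta_2$. The Ansatz and Theorem 2.5 now show that, for almost every $(q,v)\in\mathcal{SR}^-$,
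$$(q-tv,v)\in\operatorname{int}\mathbf M\setminus Z\quad\text{for all small }t>0.$$

Let $W$ run over the finite products of the reflections at $q$ in the one or two walls defining $\Lambda$. Each of these countably many words gives a diffeomorphism $(q,v)\mapsto(q,Wv)$ of $\Lambda$; in the tangential case it is the identity. Hence almost every $(q,v)\in\Lambda$ with $q\in\mathbf Q$ has the following properties.

1. The point $q$ lies on no further wall.
2. For each $W$, either $q-tWv\notin\mathbf Q$ for all small $t>0$, or $(q-tWv,Wv)\in\operatorname{int}\mathbf M\setminus Z$ for all small $t>0$.

Suppose that such a point is a limit of points $x_n\in J^+$. Each $x_n$ has a past of duration $\ell$ without singularities. By (S2), a short final part of this past, of fixed duration, has a bounded number of collisions. Pass to a subsequence along which the sequence of walls is fixed and the collision times converge. Let $W$ be the product of the reflections, taken backward in time, at the collisions whose times tend to $0$.

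For every small $t>0$, the points $S^{-t}x_n$ lie in $Z$ for large $n$ and converge to $(q-tWv,Wv)$. This contradicts property 2 and proves the claim.

We may work over a compact fundamental domain, where only finitely many maps $F$ matter. As $\alpha,\beta,\varepsilon\to0$, the set
$$K_\varepsilon\cap\{|F_1|\le\alpha,\ |F_2|\le\beta\}$$
shrinks to the compact set $K\cap\Lambda$. Cover the latter by finitely many charts having $F_1,F_2$ as their first two coordinates. The remaining coordinates are then confined to a shrinking neighborhood of a compact null set. By Fubini's theorem, the displayed set has measure $o(\alpha\beta)$. Hence
$$\mu(K_\varepsilon\cap D_\varepsilon)=o(\varepsilon^2),\qquad\mu(K_\varepsilon\cap T_\varepsilon)=o(\varepsilon^{3/2}),$$
and the lemma follows. ∎

**Lemma 3.8.** *Put $L=4/c$. If $y\in A_\delta$ has a non-singular orbit and $S^{\tau_0}y\in A_\delta$ for some $\tau_0\ge L$, then $\int_0^{\tau_0}\chi(S^ty)\,dt\ge1$.*

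**Proof.** Alternative (a) of Lemma 3.5 fails for $\tau=\tau_0$. Indeed, it would give a point of $Z$ within $\delta/2$ of $A_\delta$. Such a point lies in $U$ and has $\phi\ge\delta/2$, contrary to (3.3).

Let $\tau_1$ be the infimum of the non-collision times $\tau\in[\ell,\tau_0]$ at which (a) fails. Then $S^ty\in K_\varepsilon$ at every non-collision time $t\in[0,\tau_1)$. For $t\le\ell$ this is the choice of $C_1$, and for $t>\ell$ it follows from (a).

Choose $\tau\le\tau_0$ with $\tau<\tau_1+\varepsilon$ at which (a) fails. Then (b) holds, and $t^*-\varepsilon<\tau_1$. Thus the visit to $D_\varepsilon$ or $T_\varepsilon$ given by Lemma 3.6 takes place inside $K_\varepsilon$. ∎

**Finishing the Proof of Main Lemma 3.2.** Let $y\in\mathbf M$ have a non-singular orbit. Let $t_1\ge0$ be the time of its first visit to the compact set $A_\delta$, and let $t_{k+1}$ be the first visiting time not smaller than $t_k+L$.

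Suppose that $m$ of these times lie in $[0,H]$. Then the orbit spends time at most $mL$ in $A_\delta$ during $[0,H]$. By Lemma 3.8, the integral of $\chi$ over the same period is at least $m-1$. Therefore
$$\int_0^H1_{A_\delta}(S^ty)\,dt\le L+L\int_0^H\chi(S^ty)\,dt.$$
Integrate over $y$, divide by $H$, and let $H\to\infty$. By Lemma 3.7,
$$\mu(A_\delta)\le L\int\chi\,d\mu=o(\delta),$$
which contradicts (3.4).

So $\langle z,w\rangle\ge0$ on every exceptional manifold of every invariant set. The reversal $(q,v)\mapsto(q,-v)$ takes invariant sets to invariant sets and takes the normal $(z,w)$ to $(z,-w)$. Hence $\langle z,w\rangle=0$ on every exceptional manifold.

Finally, an exceptional manifold is locally flow-invariant, because $Z$ is. So if $(z,w)$ is normal to it at $x=(q,v)$, then $z\perp v$, and $(z,w-tz)$ is normal to it at $S^tx$ for small $t$. It follows that $0=\langle z,w-tz\rangle=-t\|z\|^2$. ∎

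**Remark 3.9. Tangent walls.** It remains to treat walls $(i,j,a)$ and $(i,j,a')$ with $|a-a'|=4r$. In this case $r\ge1/4$.

This cannot happen for $\nu=2$. In $\operatorname{int}\mathbf Q$, the first coordinates of the centers would be distinct points of the circle. Their cyclic order would be locally constant, and it is reversed by $q\mapsto-q$. Since $N\ge3$, the interior of $\mathbf Q$ would be disconnected.

For $\nu\ge3$, put $\xi=q_i-q_j-(a+a')/2$ and $b=(a-a')/2$. Omit such pairs of walls from the definition of $D_\varepsilon$, and add the sets $\{x\in\mathbf M:|\xi|\le C\sqrt\varepsilon\}$ to $T_\varepsilon$. On $\mathbf Q$ we have
$$0\le|\xi\mp b|^2-4r^2=|\xi|^2\mp2\,\xi\cdot b.$$
If $g_\sigma,g_{\sigma'}=O(\varepsilon)$ at time $t_0$, adding these two expressions gives $|\xi|=O(\sqrt\varepsilon)$. The orbit is then in $T_\varepsilon$ during $[t_0-2\sqrt\varepsilon,\,t_0-\sqrt\varepsilon]$, so Lemma 3.6 remains true.

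On the added sets, $|\xi\cdot b|\le|\xi|^2/2=O(\varepsilon)$. Their measure is therefore $O(\varepsilon^{(\nu+1)/2})=o(\varepsilon^{3/2})$, so Lemma 3.7 remains true. The rest of the proof is unchanged.

## §4. Proof of Ergodicity. Induction on $N$

The Theorem holds for $N=2$ by [Sin(1970)] and [S-Ch(1987)]. Let $N\ge3$, assume the Theorem for fewer balls, and take the slim set $S_1$ of Theorem 2.4.

**Full hyperbolicity.** Let $x\in\operatorname{int}\mathbf M\setminus S_1$. At least one of its two half-orbits is non-singular, and that half-orbit begins with a rich segment. The corresponding segment remains non-singular and rich for all points of a connected open neighborhood $U_x$.

Let $X_x\subset U_x$ be the set where this segment is not sufficient. It is the zero set of an analytic function, namely a sum of squares of minors of order $d-1$. By Proposition A.2, or its time reversal,
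$$X_x\text{ contains no set }O\times\{v\}\text{ with }O\subset\mathbf Q\text{ open and non-empty}.\tag{4.1}$$
In particular the analytic function is not identically zero, so $\mu(X_x)=0$. Countably many of the sets $U_x$ cover $\operatorname{int}\mathbf M\setminus S_1$. Thus almost every point is sufficient, and the flow is fully hyperbolic.

**Ergodicity.** Let $E$ be an invariant set, and define $Z$ as in §3. Theorem 2.5 gives $Z\cap U_x\subset X_x\cup S_1$, so $\mu(Z)=0$. It follows that
$$\text{if }V\subset\operatorname{int}\mathbf M\text{ is open and }Z\cap V\text{ is slim, then }Z\cap V=\emptyset.\tag{4.2}$$
Indeed, we may take $V$ connected. Then $V\setminus Z$ is connected and has full measure in $V$, so $1_E$ is almost everywhere constant on $V$.

Suppose that $Z$ meets some $U_x$. Applying (4.2) to $U_x\setminus X_x$ gives $Z\cap U_x\subset X_x$. By the stratification of analytic sets [B-M(1988)], $X_x$ is locally a smooth hypersurface, except along countably many submanifolds of codimension at least two. By (4.2), these submanifolds do not cover $Z\cap U_x$.

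Hence some point of $Z$ has an open neighborhood $V\subset U_x$ that is cut into two connected halves by the smooth hypersurface $J=X_x\cap V$. On each half, $1_E$ is almost everywhere constant. The two constants differ, since $V$ meets $Z$. Therefore $Z\cap V=J$, and $J$ is an exceptional manifold.

By Main Lemma 3.2, all constant vector fields $(\xi,0)$, $\xi\in\mathbb R^d$, are tangent to $J$. So $J$ contains a set $O\times\{v\}$ with $O$ open and non-empty. This contradicts (4.1).

We conclude that $Z\subset S_1$, and then $Z=\emptyset$ by (4.2). Since $\operatorname{int}\mathbf M$ is connected, $\mu(E)$ is $0$ or $1$. This completes the induction and proves the Theorem. ∎

## Appendix. Sufficiency of Rich Segments

The typical sufficiency of segments with many connected collision graphs is the geometric core of [Sim(2002)]. We prove it directly, with the initial velocity held fixed. The rotation groups below, their transitivity, and the link between neutral spaces and the rank of the velocity map come from [S-Sz(2000)] and [Sim(2002)]. We combine them with a device familiar from the theory of algebraic groups: follow a sequence of Zariski closures until their dimension stops growing.

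Let $\mathcal G_{ij}$ be the group of rotations of $L_{ij}$, acting trivially on $L_{ij}^\perp$. It rotates $v_i-v_j$ and fixes $m_iv_i+m_jv_j$ and the other velocities. Since $\nu\ge2$, it is transitive on the spheres of $L_{ij}$ centered at the origin.

**Lemma A.1.** *Let a non-empty closed set $Y\subset\mathbb S^{d-1}$ be invariant under $\mathcal G_{ij}$ for all edges $\{i,j\}$ of a connected graph on the $N$ balls. Then $Y=\mathbb S^{d-1}$.*

**Proof.** We may assume that the graph is a tree in which ball $1$ is a leaf, attached to ball $2$. Fix a unit vector $e\in\mathbb R^\nu$, and let $Y^*$ be the set of points of $Y$ at which $v_1\cdot e$ is maximal. Invariance under $\mathcal G_{12}$ shows that $v_1-v_2$ is a non-negative multiple of $e$ on $Y^*$. The groups of the other edges fix $v_1$, so they preserve $Y^*$.

Let $\{i,j\}$ be one of these other edges, and suppose that $v_i\in v_1+\mathbb Re$ throughout $Y^*$. Then $v_j=v_i$ throughout $Y^*$, for otherwise $\mathcal G_{ij}$ would move $v_i$ off this line. Proceeding along the tree, we get $v_2=\dots=v_N$ on $Y^*$.

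These conditions determine a single unit vector of $\mathbb R^d$, independent of $Y$. Hence any two non-empty closed invariant sets meet. If $Y\ne\mathbb S^{d-1}$, then for small $\eta>0$ the set $\{v:\operatorname{dist}(v,Y)\ge\eta\}$ is non-empty, closed, invariant, and disjoint from $Y$. This is a contradiction. ∎

**Proposition A.2.** *If $S^{[0,T]}(q_0,v)$ is non-singular and rich, then $S^{[0,T]}(q,v)$ is sufficient for some points $q$ arbitrarily close to $q_0$.*

**Proof.** Let $q$ range over a small open ball $O$ in the hyperplane $q_0+v^\perp$, close to $q_0$. Passing to a smaller ball, which need not contain $q_0$, we may assume that the collisions $1,\dots,n$ occur in a fixed order. Simultaneous collisions are ordered in any fixed way.

Let $V_k(q)$ be the velocity after the $k$-th collision, and put $V_0=v$. Write $R_k$, $P_k$, $\mathcal G_k$ for the reflection, projection and rotation group belonging to that collision. After shrinking $O$ again, each map $V_k:O\to\mathbb S^{d-1}$ has constant rank $\rho_k$. We must show that $\rho_n=d-1$.

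By the constant rank theorem, $V_k$ maps small neighborhoods in $O$ onto $\rho_k$-dimensional submanifolds. We call these the pieces of $\Gamma_k=V_k(O)$. Let $Y_k\subset\mathbb S^{d-1}$ be the real Zariski closure of $\Gamma_k$. The map $V_k$ is built from rational operations and square roots, so $\Gamma_k$ is semialgebraic. Hence $\dim Y_k=\dim\Gamma_k=\rho_k$ ([B-C-R(1998)], §2.8).

*Step 1: the normal spaces.* Let $\xi\in\ker DV_k(q)$, and follow the solution of (2.1) starting at $(\xi,0)$. Its form $Q$ vanishes at the start and just after the $k$-th collision, so all increments of $Q$ in between vanish. Thus $\Theta\,\delta q=0$ at each of the first $k$ collisions. For $j\le k$, the solution after the $j$-th collision is therefore $(\xi_j,0)$, where $\xi_j=R_j\cdots R_1\xi$.

In particular $\ker DV_k\subset\ker DV_{k-1}$, so $\rho_{k-1}\le\rho_k$. By (2.2), and because $R_k$ commutes with $P_k$,
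$$P_k\xi_j\in\mathbb R\,P_kV_j\qquad\text{for }j=k-1,\ k.\tag{A.3}$$

Two solutions that start with $\delta v=0$ have symplectic product zero. So $\xi_k$ is orthogonal to the image of $DV_k(q)$. By counting dimensions, the vectors $\xi_k$ with $\xi\in\ker DV_k(q)$ form the whole normal space, within the sphere, of the corresponding piece of $\Gamma_k$.

*Step 2: if $\rho_{k-1}=\rho_k$, then $Y_{k-1}=Y_k$, and this set is $\mathcal G_k$-invariant.* In this case $\ker DV_{k-1}=\ker DV_k$. So (A.3) applies to all normal vectors of the pieces of $\Gamma_j$, both for $j=k-1$ and for $j=k$.

Let $A$ belong to the Lie algebra of $\mathcal G_k$; thus $A$ is skew and $A=P_kAP_k$. By (A.3), $\langle\xi_j,AV_j\rangle=0$. Hence the vector field $u\mapsto Au$ is tangent to the pieces of $\Gamma_j$, and for $u\in\Gamma_j$ we have $e^{tA}u\in\Gamma_j$ for small $t$.

A polynomial vanishing on $\Gamma_j$ then vanishes at $e^{tA}u$ for all $t$, by analyticity. So $e^{tA}\Gamma_j\subset Y_j$, and taking Zariski closures shows that $Y_j$ is $\mathcal G_k$-invariant.

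Finally, $V_{k-1}(q)$ and $V_k(q)$ lie on the same $\mathcal G_k$-orbit. Therefore $\Gamma_k\subset Y_{k-1}$ and $\Gamma_{k-1}\subset Y_k$, which gives $Y_{k-1}=Y_k$.

*Step 3.* The sequence $0=\rho_0\le\dots\le\rho_n\le d-1$ increases at most $d-1$ times. The rich segment consists of $d$ parts with connected collision graphs, so in one of these parts no collision raises the rank. By Step 2, the set $Y_k$ does not change during that part, and it is invariant under the groups of all its collisions. By Lemma A.1 it is the whole sphere. Hence $\rho_k=d-1$ there, and so $\rho_n=d-1$. ∎
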